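\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Xss}{X^{\mathrm{ss}}}
\newcommand{\ol}{\overline}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Real configurations of flags]{Real configurations of flags through minimal vectors and Gram matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Falbel, Maculan and Sarfatti on the space of closed orbits of real configurations of flags. It rests on one identity satisfied by two minimal vectors. Their four classification theorems are then obtained from three lemmas on Gram matrices. The openness clause of the general theorem and two cases of the theorem on four planes are false as stated. We give a counterexample to the former and the correct form of the latter.
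\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Real configurations of flags}
Let $G_0$ be a real form of $\SL_n(\C)$ and $F_0$ its closed orbit in a variety of flags of $\C^n$. To what extent do polynomial invariants determine an $r$-tuple of flags of $F_0$ up to $G_0$?

Falbel, Maculan and Sarfatti \cite{FMS} study this question when $F_0=F(\R)$ for a real form $F$ of the flag variety. They state one general result, \cite[Theorem 1.2]{FMS}, which we regard as their main theorem. It is followed by four results on particular flags, \cite[Theorems 1.3--1.6]{FMS}. We treat all five, without using any statement of \cite{FMS}.

\subsection{The general theorem}
Let $G$ be a connected reductive group over $\R$, and set $G_0=G(\R)$. Let $G$ act on a real projective variety $X$ with a linearized ample line bundle, for instance $X=F^r$. Write $\pi\colon\Xss\to Y$ for the GIT quotient of the semi-stable locus. Orbit closures are taken in $\Xss(\R)$. As in \cite{FMS}, a quotient by $G_0$ always means a set of \emph{closed} orbits.

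\begin{theorem}\label{main}
In this setting:
\begin{enumerate}
\item for every $x\in\Xss(\R)$, the closure $\ol{G_0x}$ contains exactly one closed orbit;
\item $\Xss(\R)/G_0$ is the quotient of $\Xss(\R)$ by the equivalence relation $\ol{G_0x}\cap\ol{G_0x'}\neq\emptyset$, and it is compact and Hausdorff for the quotient topology;
\item the map $\theta\colon\Xss(\R)/G_0\to Y(\R)$ induced by $\pi$ is proper and has finite fibres.
\end{enumerate}
\end{theorem}

The statement in \cite{FMS} adds that $\theta$ is open onto its image. \emph{This clause is false}, already for three isotropic lines under $\SU(1,2)$; see Example~\ref{notopen}. In the examples of \cite{FMS} it serves to show that an injective $\theta$ is a homeomorphism onto its image, and compactness suffices for that.

The affine counterpart of Theorem~\ref{main} is due to Luna \cite{Lun} and Richardson--Slodowy \cite{RS}. The proof in \cite{FMS} quotes their results, the Hilbert--Mumford criterion over $\R$ \cite{Birkes}, and the finiteness of Galois cohomology. The most elementary earlier proof of (1) that we know is that of B\"ohm and Lafuente \cite[\S\S4--6]{BL}, which also covers non-algebraic representations. They analyse orbits of abelian groups through weight polytopes, construct continuous invariants separating closed orbits and then closed invariant sets, and conclude by the $KAK$ decomposition.

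We keep the minimal vectors of \cite{KN,RS} and the use of $KAK$. The separation theory is replaced by Lemma~\ref{key}, whose proof inspects the signs of the terms in one sum. This device comes from the usual proof of uniqueness in Birch's theorem on log-linear models \cite{Birch}; here it is applied along possibly divergent sequences. The lemma gives closedness of orbits, uniqueness and the Hausdorff property together. Finiteness of the fibres then follows from compactness. No slice theorem, Hilbert--Mumford criterion or cohomology is needed.

\subsection{Statement of the classification results}

\subsubsection{Flags line-hyperplane}
Let $n,r\ge3$. Consider $r$-tuples of flags $L_i\subset H_i$ of $\C^n$, with $L_i=\langle v_i\rangle$ a line and $H_i=\ker\phi_i$ a hyperplane. Homogeneous coordinates on $Y$ are given by
\[ s_\sigma=\prod_{i=1}^r\phi_i(v_{\sigma(i)}), \]
where $\sigma$ runs over the derangements of $\{1,\dots,r\}$. Let $U$ be the set of tuples in \emph{general position}. This means that $L_j\not\subset H_i$ for $i\ne j$, and that
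\[ \C^n=\Big(\bigoplus_{i\in I}L_i\Big)\oplus\bigcap_{i\in I}H_i\qquad\text{whenever } |I|=\min(n,r). \]
For the group $\SU(1,n-1)$ of a hermitian form $h$, the set $F_0$ consists of the flags $L\subset L^\perp$ with $L$ isotropic, and we take $\phi_i=h(v_i,\cdot)$. The vector $(s_\sigma)$ is then defined up to a positive factor, so it spans a well-defined ray $\epsilon$.

\begin{theorem}\label{lines}\leavevmode
\begin{enumerate}
\item On $U(\R)/\SL_n(\R)$ the map $\theta$ is injective if $n$ is odd or $n>r$. It is two-to-one if $n$ is even and $n\le r$.
\item For $\SU(1,n-1)$, a closed orbit with $\dim(L_1+\dots+L_r)\ge3$ is the only point in its fibre of $\theta$.
\item For $r$ odd, $\epsilon$ is injective on $\Xss(\R)/\SU(1,n-1)$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorems 1.3--1.5]{FMS}. The inequality $n\ge r$ in the first of these is a misprint, and reads $n\le r$ in the body of that paper. In the last, only one of $s_\sigma$ and $s_{\sigma^{-1}}=\ol{s_\sigma}$ is recorded, which carries the same information.

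Our tool is the Gram matrix. Cunha and Gusevskii \cite{CG1,CG2} used it to classify tuples of \emph{distinct} isotropic lines, and they observed that cross-ratios fail to separate quadruples spanning a plane. Dolgachev and Howard \cite{DH} used it for GIT quotients by orthogonal groups. To recover the matrix from the $s_\sigma$ we use a lemma of Sinkhorn--Knopp \cite{SK} and Engel--Schneider \cite{ES}, which is reproved below.

\subsubsection{Four planes}
Let $G_0$ be (a) $\SL_4(\R)$, (b) $\SU(2,2)$ or (c) $\SL_2(\mathbb H)$, and let $F_0$ be its closed orbit in the Grassmannian of planes of $\C^4$. For four planes with Pl\"ucker vectors $v_i\in\bigwedge^2\C^4$, set $a_{ij}=v_i\wedge v_j\in\C$ and
\begin{gather*}
t_0=a_{12}a_{34},\qquad t_1=a_{13}a_{24},\qquad t_2=a_{14}a_{23},\\
\Delta=t_0^2+t_1^2+t_2^2-2(t_0t_1+t_1t_2+t_0t_2).
\end{gather*}
Here $Y(\R)=\PP^2(\R)$ and $\pi=[t_0:t_1:t_2]$.

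\begin{theorem}\label{planes}
The number of points of $\theta^{-1}([t_0:t_1:t_2])$ is as follows.
\[
\begin{array}{c|c|ccc}
\text{number of vanishing } t_i & \Delta & \textup{(a)} & \textup{(b)} & \textup{(c)}\\ \hline
0 & <0 & 2&1&1\\
0 & =0 & 2&3&1\\
0 & >0 & 2&4&0\\
1 & =0 & 1&1&1\\
1 & >0 & 1&2&0\\
2 & >0 & 1&1&0
\end{array}
\]
In particular, $\theta$ is surjective in cases \textup{(a)} and \textup{(b)}, and it is a homeomorphism onto $\{\Delta\le0\}$ in case \textup{(c)}.
\end{theorem}

This proves \cite[Theorem 1.6]{FMS} except for the injectivity claimed in cases (a) and (b), which it disproves. The obstructions are classical: the linking sign of three skew lines in $\PP^3(\R)$, and the Maslov index.

\subsection{Organization of the paper}
Section~\ref{sec:conv} lists the standard facts behind Theorem~\ref{main}, and Section~\ref{sec:git} proves that theorem. Section~\ref{sec:gram} is about Gram matrices. Theorems~\ref{lines} and~\ref{planes} are deduced in Sections~\ref{sec:lines} and~\ref{sec:planes}.

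\section{Conventions and reminders}\label{sec:conv}

After taking a power of the line bundle, we may assume that $X$ is a closed $G$-stable subvariety of $\PP(E)$, where $E$ is a real representation of $G$. Sets of real or complex points carry their usual topology. Hermitian forms are antilinear in the first variable.

\subsection{Cartan decomposition}\label{cartan}
See \cite{Mos} and \cite[Chapter VII]{Kna}. The group $G(\C)$ has a maximal compact subgroup $\tilde K$ stable under complex conjugation. Set
\[ K=\tilde K\cap G_0,\qquad \tilde\p=i\Lie\tilde K,\qquad \p=\tilde\p\cap\Lie G_0 . \]
Then $\tilde\p=\p\oplus i\Lie K$. For maximal abelian subspaces $\mathfrak a\subset\p$ and $\tilde{\mathfrak a}\subset\tilde\p$, one has
\[ G_0=K\exp(\mathfrak a)K,\qquad G(\C)=\tilde K\exp(\tilde{\mathfrak a})\tilde K. \]
By averaging, we choose a scalar product on $E$ whose hermitian extension to $E_\C$ is $\tilde K$-invariant. Then $K$ acts by isometries and $\p$ by symmetric operators. The same holds for $\tilde K$ and $\tilde\p$ on the Euclidean space underlying $E_\C$.

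\subsection{Orbits}\label{orbits}
A $G(\C)$-orbit $T$ is a smooth locally closed subvariety \cite[\S1.8]{Bor}. If it contains a real point $x$, the orbit map $G\to T$ is a submersion defined over $\R$. Hence $G_0x$ is open in $T(\R)$. In particular, real and complex orbits are open in their closures.

\subsection{The complex quotient}\label{complex}
A point $[v]\in X(\C)$ is semi-stable if some invariant homogeneous polynomial of positive degree is non-zero at $v$. This is equivalent to $0\notin\ol{G(\C)v}$. Each fibre of $\pi\colon\Xss(\C)\to Y(\C)$ contains exactly one orbit that is closed in $\Xss(\C)$. See \cite{GIT}.

\section{GIT over the real numbers}\label{sec:git}

\subsection{Minimal vectors}
Call $v\in E$ \emph{minimal} if $\langle\xi v,v\rangle=0$ for all $\xi\in\p$. The set of minimal vectors is closed, and it is stable under $K$ and under scalars. Minimal vectors of $E_\C$ are defined in the same way with $\tilde\p$. The two statements of this subsection also hold for $G(\C)$ and $\tilde K$, with the same proofs.

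\begin{lemma}\label{key}
Let $v,w$ be minimal. If $u_m\to v$ and $g_mu_m\to w$ for some $u_m\in E$ and $g_m\in G_0$, then $w\in Kv$.
\end{lemma}

\begin{proof}
Write $g_m=k_m\exp(\xi_m)k_m'$ with $\xi_m\in\mathfrak a$. Pass to a subsequence so that $k_m\to k$ and $k'_m\to k'$ in $K$. Replacing $u_m,v,w$ by $k'_mu_m,k'v,k^{-1}w$, we may assume $g_m=\exp(\xi_m)$. We show that then $v=w$.

Take coordinates in an orthonormal basis diagonalizing $\mathfrak a$, and let $\xi_{m,i}$ be the diagonal entries of $\xi_m$. We may assume $\xi_{m,i}\to\lambda_i\in[-\infty,+\infty]$. Since $v$ and $w$ are minimal,
\[ \sum_i\xi_{m,i}\,(w_i^2-v_i^2)=\langle\xi_mw,w\rangle-\langle\xi_mv,v\rangle=0\qquad\text{for all } m. \]
The terms with $v_i=w_i$ vanish. Suppose $v_i\ne w_i$. If $\lambda_i=+\infty$, then $v_i=0$. If $\lambda_i=-\infty$, then $w_i=0$. Otherwise $w_i=e^{\lambda_i}v_i$, with $\lambda_i\neq0$ and $v_i\ne0$. In all three cases the $i$-th term is strictly positive for large $m$. So there is no such index $i$.
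\end{proof}

Let $N\subset X(\R)$ and $\tilde N\subset X(\C)$ be the sets of points represented by minimal vectors. They are compact. We have $N\subset\tilde N$, because $i\eta v$ is orthogonal to $v$ for $v\in E$ and $\eta\in\Lie K$. Moreover $\tilde N\subset\Xss(\C)$, by Lemma~\ref{key} applied to $G(\C)$ with $w=0$.

\begin{proposition}\label{proj}\leavevmode
\begin{enumerate}
\item The closure of every orbit in $\Xss(\R)$ meets $N$.
\item Let $x,y\in N$. If $x_m\to x$ and $g_mx_m\to y$ for some $x_m\in X(\R)$ and $g_m\in G_0$, then $y\in Kx$.
\item An orbit is closed in $\Xss(\R)$ if and only if it meets $N$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $[u]$ be semi-stable, and let $v$ be a shortest vector in the closure of $G_0u$ in $E$. Then $v\ne0$. Differentiating $\|\exp(\tau\xi)v\|^2$ at $\tau=0$ shows that $v$ is minimal.

(2) Choose lifts $v,w,u_m$ of $x,y,x_m$ and scalars $c_m$ such that $u_m\to v$ and $c_m^{-1}g_mu_m\to w$. Take an invariant homogeneous polynomial $f$ of degree $d>0$ with $f(w)\ne0$. Since $c_m^{-d}f(u_m)\to f(w)$, the sequence $c_m$ is bounded. Along a subsequence, $g_mu_m$ therefore tends to a multiple $cw$ of $w$. Lemma~\ref{key} gives $cw\in Kv$, so $c\neq 0$ and $y\in Kx$.

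(3) A closed orbit meets $N$ by (1). Conversely, let $x\in N$. The set $\ol{G_0x}\smallsetminus G_0x$ is $G_0$-stable, and it is closed by \S\ref{orbits}. It misses $N$ by (2), so it is empty by (1).
\end{proof}

\subsection{The quotient}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $R$ be the closure of $\{(x,gx):x\in\Xss(\R),\ g\in G_0\}$ in $\Xss(\R)^2$. It is stable under $G_0\times G_0$. So if it contains $(x,x')$, it contains $\ol{G_0x}\times\ol{G_0x'}$. By Proposition~\ref{proj}~(2),
\begin{equation}\label{rel}
(x,x')\in R,\quad y\in N\cap\ol{G_0x},\quad y'\in N\cap\ol{G_0x'}\quad\Longrightarrow\quad y'\in Ky.
\end{equation}

(1) Taking $x'=x$ shows that the non-empty set $\rho(x):=N\cap\ol{G_0x}$ is a single $K$-orbit. By Proposition~\ref{proj}~(3), $\ol{G_0x}$ contains exactly one closed orbit, and the closed orbits correspond bijectively to the points of $N/K$.

(2) If $z\in\ol{G_0x}$, then $\rho(z)=\rho(x)$. Hence $\ol{G_0x}$ meets $\ol{G_0x'}$ if and only if $\rho(x)=\rho(x')$.

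The map $\rho\colon\Xss(\R)\to N/K$ is continuous. Indeed, let $x_m\to x$ and $y_m\in\rho(x_m)$, so that $(x_m,y_m)\in R$. Every cluster point $y'$ of $(y_m)$ in the compact set $N$ satisfies $(x,y')\in R$, and so lies in $\rho(x)$ by \eqref{rel}.

Thus $\rho$ induces a continuous bijection $\Xss(\R)/G_0\to N/K$. Its inverse is induced by the inclusion of $N$, so it is continuous too. Finally, $N/K$ is compact and Hausdorff, being the quotient of such a space by a compact group.

(3) The map $\theta$ is continuous from a compact space to a Hausdorff one, hence proper. Let $z$ be in its image. The points of the compact set $N\cap\pi^{-1}(z)$ lie in $\tilde N$, so their complex orbits are closed in $\Xss(\C)$ by Proposition~\ref{proj}~(3). By \S\ref{complex}, they all belong to one complex orbit $T$. The $G_0$-orbits partition $T(\R)$ into open sets (\S\ref{orbits}), so only finitely many of them meet $N\cap\pi^{-1}(z)$. These orbits are the points of $\theta^{-1}(z)$.
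\end{proof}

\section{Gram matrices}\label{sec:gram}

\subsection{Diagonal products}
For an $r\times r$ matrix $A=(a_{ij})$ over $\Bbbk=\R$ or $\C$, put $s_\sigma(A)=\prod_ia_{i\sigma(i)}$ and $s(A)=(s_\sigma(A))_{\sigma\in\mathfrak S_r}$. The matrix has \emph{total support} if $s(A)\ne0$ and every non-zero entry occurs in a non-zero product $s_\sigma(A)$.

The Frobenius--K\"onig theorem (recalled in \cite{SK}) says that $s(A)=0$ if and only if $A$ vanishes on a block $I\times J$ with $|I|+|J|=r+1$.

\begin{lemma}[cf.\ \cite{SK,ES}]\label{scale}
Let $A,A'$ have total support, and suppose $s(A')=c\,s(A)$. Then $a'_{ij}=d_ia_{ij}e_j$ for some $d_i,e_j\in\Bbbk^\times$.
\end{lemma}

\begin{proof}
The two matrices have their zeros at the same places. Permute the columns of both and rescale the rows of $A'$, so that $a'_{ii}=a_{ii}\ne0$ for all $i$. Then $c=1$.

Draw an arrow $i\to j$ of weight $a'_{ij}/a_{ij}$ whenever $a_{ij}\ne0$. Taking $\sigma$ to be a cycle shows that the product of the weights is $1$ along every directed cycle, hence along every closed walk. By total support each arrow lies on a directed cycle, so each connected component is strongly connected. Fix a vertex in each component, and let $e_j$ be the product of the weights along a directed walk from that vertex to $j$. This does not depend on the walk, and $a'_{ij}=e_i^{-1}a_{ij}e_j$.
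\end{proof}

\subsection{Isotropic lines}
Let $h$ be a non-degenerate real symmetric or complex hermitian form on a $\Bbbk$-vector space $V$. Let $\Gamma$ be the identity component of its isometry group. An $r$-tuple $x$ of isotropic lines $\langle v_i\rangle$ has a span $S$ and a Gram matrix $A=(h(v_i,v_j))$, the latter depending on the generators. Let $\Omega$ be the set of tuples with $s(A)\ne0$. Call $x$ \emph{reduced} if $S$ is non-degenerate and $A$ has total support.

\begin{lemma}\label{reduced}
If $\Gamma x$ is a closed orbit of $\Omega$, then $x$ is reduced.
\end{lemma}

\begin{proof}
Given a totally isotropic subspace $Z$, write $V=Z\oplus V_0\oplus Z'$, with $Z'$ totally isotropic and dual to $Z$, and $V_0=(Z\oplus Z')^\perp$. For $\tau>0$, let $\lambda(\tau)\in\Gamma$ act on the three summands by $\tau,1,\tau^{-1}$. Note that $Z^\perp=Z\oplus V_0$.

If $S$ is degenerate, take $Z=S\cap S^\perp$. As $\tau\to0$, the vectors $\lambda(\tau)v_k$ converge to vectors with the same Gram matrix and a span of smaller dimension.

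Suppose instead that $a_{ij}\ne0$ occurs in no non-zero $s_\sigma(A)$. Apply the Frobenius--K\"onig theorem after deleting row $i$ and column $j$. It shows that $A$ vanishes on a block $I\times J$ with $|I|+|J|=r$, $i\notin I$ and $j\notin J$. Put $\mu_k=1$ on $I\cap J$, $\mu_k=-1$ outside $I\cup J$, and $\mu_k=0$ elsewhere. Then $\sum_k\mu_k=0$. Also $\mu_i+\mu_j<0$, since otherwise $j\in I$ and $i\in J$, forcing $a_{ji}=0$.

The span $Z$ of the $v_k$ with $k\in I\cap J$ is orthogonal to every $v_l$ with $l\in I\cup J$. So $Z$ is totally isotropic, and all the vectors $\tau^{-\mu_k}\lambda(\tau)v_k$ converge as $\tau\to0$. Their Gram matrix $(\tau^{-\mu_k-\mu_l}a_{kl})$ has the same $s$ as $A$, while its $(i,j)$ entry tends to $0$.

In both cases the limit has $s\ne0$. It therefore defines a point of $\Omega$ that lies in the closure of $\Gamma x$ but not in $\Gamma x$.
\end{proof}

The \emph{graph} of a hermitian matrix $B=(b_{ij})$ over $\Bbbk$ joins $i$ and $j$ when $b_{ij}\ne0$.

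\begin{lemma}\label{sign}
Let $x$ be reduced.
\begin{enumerate}
\item The matrix $A$ has the signature of $S$. The reduced tuples admitting $A$ as a Gram matrix form one orbit of the full isometry group.
\item Let $B$ be hermitian with total support, with $s(B)$ proportional to $s(A)$. If its graph is bipartite, the generators of $x$ can be chosen so that $A=B$. If its graph is connected, they can be chosen so that $A=\pm B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As $S$ is non-degenerate, the $v_i$ identify it isometrically with $\Bbbk^r/\ker A$. An isometry between two non-degenerate subspaces extends to $V$, since their orthogonal complements have the same signature.

(2) By Lemma~\ref{scale}, $a_{ij}=d_ib_{ij}e_j$. After dividing each $v_j$ by $e_j$, we have $a_{ij}=\delta_ib_{ij}$ for some $\delta_i\neq0$. Hermitian symmetry gives $\delta_j=\bar\delta_i$ along every edge. If the graph is bipartite, divide $v_i$ by $\bar\delta_i$ for all $i$ on one side. If it is connected and has an odd cycle, all the $\delta_i$ equal one real number $\delta$, and we divide every $v_i$ by $|\delta|^{1/2}$.
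\end{proof}

\section{Tuples of flags line-hyperplane}\label{sec:lines}

\subsection{Invariants}
Put $a_{ij}=\phi_i(v_j)$, so that $a_{ii}=0$. We recall the standard computation of the invariants, which is also the one in \cite{FMS}. An invariant of degree $d$ has degree $d$ in each $v_i$ and each $\phi_i$, so it is $\GL_n$-invariant. The first fundamental theorem \cite{Wey} says that $\GL_n$-invariants of vectors and covectors are polynomials in their pairings. Our invariant is thus a combination of monomials $\prod a_{ij}^{m_{ij}}$, where all rows and columns of $(m_{ij})$ have sum $d$. By K\"onig's theorem \cite{Kon}, such a matrix is a sum of $d$ permutation matrices.

So the $s_\sigma$ generate the invariants. Semi-stability means $s(A)\ne0$, and $\pi(x)=[s(A)]$.

\subsection{Real forms}

\subsubsection{$\SL_n(\R)$}
Let $m=\min(n,r)$. General position says exactly that the off-diagonal entries and the principal $m\times m$ minors of $A$ are non-zero.

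\begin{proof}[Proof of Theorem~\ref{lines}~(1)]
Let $x\in U(\R)$ and $x'\in\Xss(\R)$ satisfy $\pi(x)=\pi(x')$. Then $s_\sigma(A)$ and $s_\sigma(A')$ are non-zero for every derangement $\sigma$. Each off-diagonal position lies on an $r$-cycle, so both matrices have total support. By Lemma~\ref{scale} we may rescale the $v'_j$ and $\phi'_i$ so that $A'=A$. In particular $x'\in U(\R)$.

Choose $g\in\GL_n(\R)$ sending $v_j$ to $v'_j$ for $j\le m$, and $\bigcap_{i\le m}H_i$ onto $\bigcap_{i\le m}H'_i$. These intersections are zero unless $m=r$, so $\phi'_i\circ g=\phi_i$ for all $i$. If $r>n$, the $\phi_i'$ span the dual space, and $\phi'_i(gv_j)=a_{ij}=\phi'_i(v'_j)$ gives $gv_j=v'_j$ for the remaining $j$.

The real fibre of $\pi$ through $x$ is therefore one $\GL_n(\R)$-orbit. It consists of one $\SL_n(\R)$-orbit if some element of negative determinant fixes $x$, and of two otherwise. These orbits are closed: one of them is by Theorem~\ref{main}, and $\GL_n(\R)$ permutes them transitively.

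If $n$ is odd, $-\mathrm{id}$ is such an element. If $n>r$, take the identity on $\bigoplus L_i$ and a reflection on $\bigcap H_i$. Now let $n\le r$ and let $g$ fix $x$, say $gv_j=c_jv_j$ and $\phi_i\circ g=b_i\phi_i$. Then $b_i=c_j$ for $i\ne j$. As $r\ge3$, the $c_j$ are all equal and $g$ is scalar. For $n$ even its determinant is positive.
\end{proof}

\subsubsection{$\SU(1,n-1)$}
Here $\Xss(\R)=\Omega$, and $G_0$ has the same orbits as the unitary group $\Gamma$. Distinct isotropic lines are never orthogonal, so the graph of $A$ is connected for every $x\in\Omega$.

\begin{proof}[Proof of Theorem~\ref{lines}~(2) and (3)]
Let $x,x'$ lie in distinct closed orbits, with $\pi(x)=\pi(x')$. By Lemmas~\ref{reduced} and~\ref{sign}, we have $A'=-A$ for suitable generators. The signatures of $A$ and $A'$ are $(1,\dim S-1)$ and $(1,\dim S'-1)$. Hence $\dim S=\dim S'=2$, which proves (2). If $r$ is odd, then $s(A')=-s(A)$, so the rays $\epsilon(x)$ and $\epsilon(x')$ are opposite. This proves (3).
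\end{proof}

\begin{example}[$\theta$ is not open onto its image]\label{notopen}
Take $n=r=3$ and $h(z,w)=\bar z_1w_3+\bar z_3w_1-\bar z_2w_2$. Cartan's invariant
\[ u=\frac{a_{12}a_{23}a_{31}}{|a_{12}a_{23}a_{31}|} \]
is continuous and $G_0$-invariant on $\Xss(\R)$, so it descends to a continuous function on $\Xss(\R)/G_0$. As $h$ has positive determinant, $2\operatorname{Re}(a_{12}a_{23}a_{31})=\det A\ge0$. Conversely, each $u$ with $|u|=1$ and $\operatorname{Re}u\ge0$ is attained, by the vectors
\[ (1,0,0),\qquad(0,0,1),\qquad(u,\sqrt{2\operatorname{Re}u},1). \]
There are two derangements, and $\theta=[u:\bar u]=[u^2:1]$. Thus the image of $\theta$ is the whole unit circle. The open set $\{\operatorname{Im}u>0\}$ is mapped onto the arc $\{e^{i\varphi}:0<\varphi\le\pi\}$, which is not open in the circle. This map from a half-circle to a circle is already drawn in \cite[\S4]{FMS}.
\end{example}

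\section{Quadruples of planes}\label{sec:planes}

\subsection{Setup}
By the Klein correspondence, planes of $\C^4$ are the isotropic lines of $\bigwedge^2\C^4$ for the wedge pairing. We use the classical exceptional isogenies \cite[Chapter X, \S6]{Hel}. The group $G_0$ preserves a real form $V$ of $\bigwedge^2\C^4$, on which a multiple $h$ of this pairing is real. Its signature $(p,q)$ is $(3,3)$, $(2,4)$ or $(1,5)$ in cases (a), (b), (c) respectively, and $G_0$ maps onto $\Gamma=\SO_0(p,q)$. The isotropic lines of $V$ form a compact orbit, which is $F_0$. Replacing the pairing by $h$ does not change $[t_0:t_1:t_2]$.

\subsection{Invariants}
Again we recall the standard argument, as in \cite{FMS}. The $\SO_6$-invariants of four vectors are polynomials in their products $a_{ij}$ \cite{Wey}, and here $a_{ii}=0$. If a monomial in the $a_{ij}$, $i<j$, has the same degree in all four vectors, then complementary pairs of indices have equal exponents. So $t_0,t_1,t_2$ generate the invariants. The $s_\sigma(A)$ of derangements are the products $t_it_j$. It follows that $\Xss(\R)=\Omega$ and $\det A=\Delta$.

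\subsection{Real forms}

\begin{proof}[Proof of Theorem~\ref{planes}]
Fix $t=[t_0:t_1:t_2]\in\PP^2(\R)$. Let $B$ be the symmetric matrix with zero diagonal and $(b_{12},b_{13},b_{14})=(t_0,t_1,t_2)$, in which each of $b_{34},b_{24},b_{23}$ is $1$ if the corresponding $t_i$ is non-zero, and $0$ otherwise. It has total support. Its graph is complete, a $4$-cycle or a pair of disjoint edges, according as $0$, $1$ or $2$ of the $t_i$ vanish.

\emph{Reduced quadruples.} By Lemma~\ref{sign}, a reduced quadruple over $t$ has Gram matrix $B$ or $-B$. If some $t_i$ vanishes, the graph is bipartite and $B$ suffices. Otherwise the two cases are distinguished by the sign of $a_{12}a_{23}a_{31}$, which does not depend on the generators. A matrix $\pm B$ of signature $(\alpha,\beta)$ occurs exactly when the form it induces on $\R^4/\ker B$ embeds in $V$, that is, when $\alpha\le p$ and $\beta\le q$. It then accounts for one $\Or(V)$-orbit.

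Closed orbits are reduced by Lemma~\ref{reduced}. Conversely, let $x$ be reduced. The closed orbit in $\ol{\Gamma x}$ has the same $t$ and, if $t_0t_1t_2\neq0$, the same sign by continuity. So it is the image of $\Gamma x$ under an isometry, and $\Gamma x$ is closed.

\emph{Signatures.} The matrix $B$ is non-zero with trace zero, hence indefinite, and $\det B=\Delta$. If $t_0t_1t_2\ne0$, its principal $3\times3$ minors are non-zero. If some $t_i$ vanishes, then $B$ is congruent to $-B$, and $\Delta\ge0$. The signatures of the matrices to be considered are therefore, in the order of the rows of the table,
\begin{gather*}
(1,3)\text{ and }(3,1);\qquad (1,2)\text{ and }(2,1);\qquad (2,2)\text{ twice};\\
(1,1);\qquad (2,2);\qquad (2,2).
\end{gather*}

\emph{From $\Or(V)$ to $\Gamma$.} The group $\Or(V)/\Gamma=\{\pm\}^2$ records the action on the orientations of maximal positive and maximal negative subspaces. The number of $\Gamma$-orbits in $\Or(V)x$ is the index of the image of the stabilizer of $x$ in this group. The stabilizer contains $-\mathrm{id}$ and the reflections in non-isotropic vectors of $S^\perp\neq0$. A reflection has class $(-,+)$ or $(+,-)$, according as the vector is positive or negative.

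In cases (a) and (c), $-\mathrm{id}$ has class $(-,-)$, so the index is $1$. In case (b), $-\mathrm{id}\in\Gamma$ and there are three possibilities.
\begin{itemize}
\item If $\alpha=1$, then $S^\perp$ is indefinite, and the index is $1$.
\item If the graph is a pair of edges, $S$ is an orthogonal sum of two hyperbolic planes. Changing the sign on one of them fixes $x$ and has class $(-,-)$. The index is $1$.
\item If $\alpha=2$ and the graph is connected, the index is $2$. Indeed, an isometry $g$ fixing $x$ satisfies $gv_i=c_iv_i$, with $c_ic_j=1$ along every edge. Replacing $g$ by $-g$ if necessary, all $c_i$ are positive. The real powers of $g|_S$ are then isometries joining it to the identity. As $S^\perp$ is negative definite, $g$ has class $(+,\pm)$.
\end{itemize}
Adding these indices over the listed signatures with $\alpha\le p$ and $\beta\le q$ gives the table. In case (c), $\theta$ is a continuous bijection from a compact space onto $\{\Delta\le0\}$, hence a homeomorphism.
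\end{proof}

\begin{thebibliography}{FMS18}

\bibitem[Bir63]{Birch}
M.~W. Birch, \emph{Maximum likelihood in three-way contingency tables}, J. Roy. Statist. Soc. Ser. B \textbf{25} (1963), 220--233.

\bibitem[Bir71]{Birkes}
D.~Birkes, \emph{Orbits of linear algebraic groups}, Ann. of Math. (2) \textbf{93} (1971), 459--475.

\bibitem[BL17]{BL}
C.~B\"ohm and R.~A. Lafuente, \emph{Real geometric invariant theory}, \texttt{arXiv:1701.00643}.

\bibitem[Bor91]{Bor}
A.~Borel, \emph{Linear algebraic groups}, second ed., Springer, 1991.

\bibitem[CG08]{CG1}
H.~Cunha and N.~Gusevskii, \emph{On the moduli space of quadruples of points in the boundary of complex hyperbolic space}, \texttt{arXiv:0812.2159}.

\bibitem[CG12]{CG2}
H.~Cunha and N.~Gusevskii, \emph{The moduli space of points in the boundary of complex hyperbolic space}, J. Geom. Anal. \textbf{22} (2012), 1--11.

\bibitem[DH14]{DH}
I.~Dolgachev and B.~Howard, \emph{Configuration spaces of complex and real spheres}, \texttt{arXiv:1408.0375}.

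\bibitem[ES73]{ES}
G.~M. Engel and H.~Schneider, \emph{Cyclic and diagonal products on a matrix}, Linear Algebra Appl. \textbf{7} (1973), 301--335.

\bibitem[FMS18]{FMS}
E.~Falbel, M.~Maculan and G.~Sarfatti, \emph{Configurations of flags in orbits of real forms}, \texttt{arXiv:1802.10315}. Statements and numbering refer to the arXiv text.

\bibitem[GIT]{GIT}
D.~Mumford, J.~Fogarty and F.~Kirwan, \emph{Geometric invariant theory}, third ed., Springer, 1994.

\bibitem[Hel78]{Hel}
S.~Helgason, \emph{Differential geometry, Lie groups, and symmetric spaces}, Academic Press, 1978.

\bibitem[KN79]{KN}
G.~Kempf and L.~Ness, \emph{The length of vectors in representation spaces}, Lecture Notes in Math., vol.~732, Springer, 1979, pp.~233--243.

\bibitem[Kna02]{Kna}
A.~W. Knapp, \emph{Lie groups beyond an introduction}, second ed., Birkh\"auser, 2002.

\bibitem[K\"on16]{Kon}
D.~K\"onig, \emph{\"Uber Graphen und ihre Anwendung auf Determinantentheorie und Mengenlehre}, Math. Ann. \textbf{77} (1916), 453--465.

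\bibitem[Lun75]{Lun}
D.~Luna, \emph{Sur certaines op\'erations diff\'erentiables des groupes de Lie}, Amer. J. Math. \textbf{97} (1975), 172--181.

\bibitem[Mos55]{Mos}
G.~D. Mostow, \emph{Self-adjoint groups}, Ann. of Math. (2) \textbf{62} (1955), 44--55.

\bibitem[RS90]{RS}
R.~W. Richardson and P.~J. Slodowy, \emph{Minimum vectors for real reductive algebraic groups}, J. London Math. Soc. (2) \textbf{42} (1990), 409--429.

\bibitem[SK69]{SK}
R.~Sinkhorn and P.~Knopp, \emph{Problems involving diagonal products in nonnegative matrices}, Trans. Amer. Math. Soc. \textbf{136} (1969), 67--75.

\bibitem[Wey39]{Wey}
H.~Weyl, \emph{The classical groups}, Princeton University Press, 1939.

\end{thebibliography}
\end{document}
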